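# Quantum discord of multimode Gaussian states: exact formula and polynomial-time evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the measurement optimization that defines quantum discord for Gaussian states with any number of modes. The conditional states reachable by Gaussian measurements are characterized exactly by a one-parameter family of matrix inequalities. For one mode correlated with arbitrarily many measured modes, this leads to a formula for the discord, as the maximum of an explicit concave function on an interval, and to an optimal measurement. Already for two measured modes, the maximum cannot be expressed in radicals. For all bipartitions, we give a deterministic algorithm whose running time is polynomial in the input length and the number of requested digits. By duality, the same results determine the entanglement of formation and the entanglement cost.

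---

Quantum discord [1] is the part of the correlations in a bipartite state that no measurement on one party can extract. Its definition contains an optimization over measurements, which is NP-hard in finite dimensions [2]. For two-mode Gaussian states, Adesso and Datta [3] carried out this optimization over Gaussian measurements and found a formula in radicals; squeezed thermal states were treated independently in Ref. [4]. The restriction to Gaussian measurements was later shown to be harmless, first for special families [5,6] and recently, through the work of Gao and Adesso [7], for all Gaussian states. What remains is a finite-dimensional minimization. Ref. [7] establishes its geodesic convexity and supplies analytic examples and numerical tools. To our knowledge, however, no general formula exists for more than one measured mode. The complexity of Gaussian discord and of Gaussian entanglement of formation (EoF) [8] was posed as an open question by Huang [2].

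In this Letter we address both problems. We eliminate the measurement from the optimization for every Gaussian state. We extend the formula of Ref. [3] from $1\times1$ to $1\times n$ modes, identify the optimal measurement, and prove that radicals no longer suffice. We then answer Huang's question: both quantities are computable in polynomial time, for any number of modes on either side. The $1\times n$ formula is proven in the text, and the other proofs are in the Supplementary Material.

Let $A$ and $B$ have $m$ and $n$ modes, with covariance matrix (CM)

$$
\sigma=\begin{pmatrix}\alpha&\gamma\\ \gamma^T&\beta\end{pmatrix},\qquad \sigma+i\Omega\ge0 .
$$

The vacuum has CM $\mathbb 1$, and $\Omega$ denotes the symplectic form of the appropriate size. The entropy is $S(\sigma)=\sum_j f(\nu_j)$, where the $\nu_j$ are the symplectic eigenvalues and $f(x)=\frac{x+1}2\log\frac{x+1}2-\frac{x-1}2\log\frac{x-1}2$. It increases with $\sigma$ in the matrix order.

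A Gaussian measurement on $B$ is specified by a seed CM $\sigma_0$. Whatever the outcome, it leaves $A$ with the CM

$$
\varepsilon=\alpha-\gamma(\beta+\sigma_0)^{-1}\gamma^T . \tag{1}
$$

We include limits of such measurements, such as homodyne detection. The discord and the one-way classical correlation are

$$
\mathcal D^\leftarrow=S(\beta)-S(\sigma)+\mathcal H,\qquad \mathcal J^\leftarrow=S(\alpha)-\mathcal H,\qquad \mathcal H=\inf_{\sigma_0}S(\varepsilon). \tag{2}
$$

Pure seeds suffice, because every CM dominates a pure one.

If $C$ purifies $AB$, then $\mathcal H$ is the Gaussian EoF between $A$ and $C$ [3], while the infimum over all POVMs is their ordinary EoF [9]. Theorem 1(a) of Ref. [7] states that Gaussian EoF, EoF and entanglement cost coincide for every finite-energy bipartite Gaussian state. Hence Eq. (2) also gives the unrestricted discord. That theorem is needed only for these identifications; our results on $\mathcal H$ do not depend on it.

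A symplectic transformation on $B$ brings $\beta$ to the form $\bigoplus_k b_k\mathbb 1_2$. Modes with $b_k=1$ are uncorrelated with the rest and can be dropped, so we assume $b_k>1$. The central object is the Hermitian matrix

$$
M(t)=\alpha-\gamma(\beta+it\Omega)^{-1}\gamma^T,\qquad -1\le t\le1 .
$$

Every seed obeys $\sigma_0\ge it\Omega$, so every conditional CM obeys $\varepsilon\ge M(t)$. Our first result is that there is no other constraint.

**Result 1.** *Let $Z$ be real and symmetric. A Gaussian measurement on $B$ with $\varepsilon\le Z$ exists if and only if $Z\ge M(t)$ for all $t\in[-1,1]$. Consequently, for all $m$ and $n$,*

$$
\mathcal H=\min\{S(Z):\ Z\text{ real},\ Z\ge M(t)\text{ for all }t\in[-1,1]\}. \tag{3}
$$

The proof is in Appendix B. The statement is an analogue of the finite-frequency Kalman–Yakubovich–Popov lemma of control theory [10], with $t$ as the frequency.

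When $A$ is a single mode, the remaining minimization can be performed. Split $\gamma=(\gamma_1,\dots,\gamma_n)$ into $2\times2$ blocks. Since $\gamma_k\Omega\gamma_k^T=(\det\gamma_k)\Omega$, we have $M(t)=R(t)+ih(t)\Omega$, where

$$
R(t)=\alpha-\sum_{k=1}^n\frac{b_k\,\gamma_k\gamma_k^T}{b_k^2-t^2},\qquad h(t)=t\sum_{k=1}^n\frac{\det\gamma_k}{b_k^2-t^2}.
$$

**Result 2.** *For every $1\times n$-mode Gaussian state, $\mathcal H=f(\nu_*)$, with*

$$
\nu_*=\max_{-1\le t\le1}\nu(t),\qquad \nu(t)=\sqrt{\det R(t)}+h(t). \tag{4}
$$

*The function $\nu(t)$ is concave. If its slope vanishes at the maximum, it is optimal to homodyne two commuting collective quadratures of $B$. Otherwise the maximum is at $t=\pm1$, and it is optimal to heterodyne one collective mode of $B$.*

To prove this, note that $\sigma+it\Omega>0$ for $|t|<1$. Thus $M(t)+it\Omega>0$, so $R(t)>0$ and $\nu(t)$ is smooth on $(-1,1)$. For a real $2\times2$ matrix $R\ge0$, the condition $R+ix\Omega\ge0$ means $x^2\le\det R$. Therefore $\nu(t)$ is the largest $\nu$ with $M(t)\ge i\nu\Omega$, or equivalently with

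$$
\sigma+(-i\nu\Omega)\oplus(it\Omega)\ge0 . \tag{5}
$$

This inequality is linear in $(\nu,t)$, so $\nu(t)$ is concave. Moreover, $\varepsilon\ge M(t)\ge i\nu(t)\Omega$ gives $\sqrt{\det\varepsilon}\ge\nu_*$ for every seed.

For the converse, fix $|t|<1$ and take a null vector $u\in\mathbb C^2$ of $M(t)-i\nu(t)\Omega=R-i\sqrt{\det R}\,\Omega$. Since $R>0$, we can normalize it by $u^\dagger i\Omega u=1$. Set

$$
v=-(\beta+it\Omega)^{-1}\gamma^Tu,\qquad w=(u,v).
$$

By Eq. (5), the quantity $w^\dagger\sigma w-\nu(t')+t'\,v^\dagger i\Omega v$ is nonnegative for all $t'$. It vanishes at $t'=t$, and hence

$$
v^\dagger i\Omega v=\nu'(t),\qquad w^\dagger\sigma w=\nu(t)-t\nu'(t). \tag{6}
$$

For any seed, the inequality $\varepsilon\ge i\sqrt{\det\varepsilon}\,\Omega$ and the variational form of the Schur complement (1) give

$$
\sqrt{\det\varepsilon}\le u^\dagger\varepsilon u\le w^\dagger\sigma w+v^\dagger\sigma_0v .
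$$

Consider the two quadratures of $B$ with coefficient vectors $\operatorname{Re}v$ and $\operatorname{Im}v$. If $v^\dagger i\Omega v=0$, they commute, and homodyning both sends $v^\dagger\sigma_0v$ to zero. Otherwise, after a common rescaling and possibly a sign change, they are the position and momentum of one mode. Heterodyning that mode gives $v^\dagger\sigma_0v=|v^\dagger i\Omega v|$. In both cases,

$$
\sqrt{\det\varepsilon}\le\nu(t)-t\nu'(t)+|\nu'(t)| . \tag{7}
$$

At an interior maximum, the right side equals $\nu_*$.

If the maximum is at $t=1$, concavity makes $\nu'$ nonnegative and bounded near $1$. By Eq. (6) and $\sigma>0$, the vector $w$ stays bounded as $t\to1$. Any limit point defines a measurement for which Eq. (7) reads $\sqrt{\det\varepsilon}\le\nu(1)$. The endpoint $t=-1$ is treated in the same way, which completes the proof. A similar one-parameter dual appears in Yamagata's treatment of the Holevo bound in quantum estimation [11].

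For $n=1$, write $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ for the determinants of $\alpha,\beta,\gamma,\sigma$. The determinant of the matrix in Eq. (5) vanishes when

$$
\mathsf D-\mathsf B\nu^2-\mathsf At^2+2\mathsf C\nu t+\nu^2t^2=0 .
$$

Setting $t=\pm1$ gives the first branch of the formula in Ref. [3]. Requiring a double root in $t$ gives $\mathsf B\nu^4-(\mathsf{AB}+\mathsf D-\mathsf C^2)\nu^2+\mathsf{AD}=0$, whose smaller root in $\nu^2$ is the second branch.

As a multimode example, take $\alpha=a\mathbb 1$ and $\gamma_k=c_k\operatorname{diag}(1,s_k)$, with $c_k>0$ and $s_k=\pm1$. Then

$$
\nu(t)=a-\sum_k \frac{c_k^2}{b_k+s_kt}.
$$

If all signs agree, heterodyning is optimal. For $n=2$ with opposite signs and $|c_1b_2-c_2b_1|<c_1+c_2$, a joint homodyne measurement is optimal, and $\nu_*=a-(c_1+c_2)^2/(b_1+b_2)$.

In general, the maximization in Eq. (4) cannot be replaced by an expression like that of Ref. [3].

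**Result 3.** *For $m=1$ and $n=2$, the quantity $\nu_*$ is not expressible in radicals of the entries of $\sigma$, even piecewise.*

Appendix C exhibits a family on which $\nu_*^2$ is algebraic of degree six with an unsolvable Galois group.

For $m\ge2$ we have no counterpart of Eq. (4), but the optimum can always be computed efficiently.

**Result 4.** *There is a deterministic algorithm that, given a rational CM $\sigma$ of $m\times n$ modes and a rational $\eta\in(0,1)$, returns $\mathcal H$ within $\eta$, together with a Gaussian measurement that is optimal within $\eta$. Its running time is polynomial in the bit length of the input. It performs*

$$
O(n^2\ell^2\log^2K)
$$

*Newton steps, where $K=\max\{e,2\|\sigma\|\}$ and $\ell=\log[2(m+n)\eta^{-1}\log K]$.*

The algorithm (Appendix D) is an interior-point method on the manifold of pure CMs, in the spirit of Ref. [12]. Geodesic convexity [7] is its starting point. The standard analysis does not apply, because the curvature of the entropy diverges when a conditional normal mode becomes pure. The new ingredient is a two-sided comparison: after a slight smoothing, the geodesic Hessian of the von Neumann entropy agrees with that of the Rényi-2 entropy up to a factor $O(\ell)$.

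Runtime guarantees for other Gaussian covariance problems, which optimize over a reference state, are given in Ref. [13]. A general ellipsoid method on locally symmetric manifolds has also appeared recently [14], and may offer another route to polynomial complexity. Neither is used here.

These results transfer to entanglement. Given any Gaussian state of one mode $A$ and arbitrarily many modes $C$, append purifying modes $B$ and evaluate Eq. (4). Then *the Gaussian EoF, the EoF and the entanglement cost of every Gaussian state with a single mode on one side equal $f(\nu_*)$*. This contains the three-mode family with two vacuum normal modes solved in Ref. [3]. It also covers all two-mode states, for which a one-parameter minimization was known [15]. By Result 4, *these three measures, like the discord, are computable in polynomial time for every bipartite Gaussian state*.

Discord is thus tractable on Gaussian states, although it is NP-hard in general. Equation (4) makes it explicit for an oscillator coupled to any finite Gaussian environment, and shows that at most two collective quadratures of that environment need to be detected. It would be interesting to find further families with $m\ge2$ for which Eq. (3) can be solved analytically.

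## Supplementary Material

### A. Measurements as inputs of a Gaussian channel

Viewing a Gaussian state as the output of a channel acting on half of a pure state is an idea used in Ref. [5]. We need the following form of it.

Let $T=\bigoplus_k\sqrt{b_k^2-1}\,\mathbb 1_2$, and associate with each seed the matrix

$$
\omega=\beta-T(\beta+\sigma_0)^{-1}T .
$$

Since $(\beta+i\Omega)^{-1}=T^{-1}(\beta-i\Omega)T^{-1}$, we have

$$
\omega-i\Omega=T\big[(\beta+i\Omega)^{-1}-(\beta+\sigma_0)^{-1}\big]T .
$$

Thus $\omega-i\Omega\ge0$ exactly when $\sigma_0-i\Omega\ge0$, and the two matrices have equal rank. A CM is pure exactly when this rank is $n$. So $\sigma_0\mapsto\omega$ is a purity-preserving bijection from seeds onto the CMs with $\omega<\beta$. Its inverse is $\sigma_0=T(\beta-\omega)^{-1}T-\beta$. Limits of measurements fill out the compact set $i\Omega\le\omega\le\beta$.

With $X=\gamma T^{-1}$ and $Y=\alpha-X\beta X^T$, direct substitution gives

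$$
\varepsilon=X\omega X^T+Y,\qquad M(t)=X\mu(t)X^T+Y,\qquad \mu(t)=it\Omega+(1-t^2)(\beta+it\Omega)^{-1}. \tag{A1}
$$

Physicality of $\sigma$ implies $M(1)+i\Omega\ge0$, that is, $Y+i\Omega+iX\Omega X^T\ge0$. Let $\theta$ denote time reversal, so that $\theta\Omega\theta=-\Omega$. The last inequality says that $(X\theta,Y)$ is a Gaussian channel, and in particular $Y\ge0$. Such a channel has a Gaussian unitary dilation with a vacuum environment [16]. Hence, for a fixed symplectic matrix $\Xi$,

$$
\varepsilon=\Gamma_A,\qquad \Gamma=\Xi(\theta\omega\theta\oplus\mathbb 1)\Xi^T . \tag{A2}
$$

### B. Characterization of the conditional covariance matrices

Necessity in Result 1 was shown in the text. For sufficiency, let $Z\ge M(t)$ for all $t\in[-1,1]$. Suppose that $Z$ lies outside the closed convex set

$$
\{X\omega X^T+Y+N:\ i\Omega\le\omega\le\beta,\ N\ge0\}.
$$

By separation, there is a real $G\ge0$ with

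$$
\operatorname{Tr}G(Z-Y)<p:=\min_{\pm i\Omega\le\omega\le\beta}\operatorname{Tr}(X^TGX\,\omega). \tag{B1}
$$

We may let $\omega$ be complex Hermitian here, since its real part is feasible and has the same cost.

The point $\omega=(\mathbb 1+\beta)/2$ is strictly feasible. Semidefinite duality therefore provides $P_+,P_-,P_0\ge0$ with

$$
P_++P_-=X^TGX+P_0,\qquad p=\operatorname{Tr}\,i\Omega(P_+-P_-)-\operatorname{Tr}\beta P_0 .
$$

Define the block row $W=(X^TG^{1/2},\,P_0^{1/2})$, acting on $\mathbb C^{2m}\oplus\mathbb C^{2n}$. Then $WW^\dagger=P_++P_-$, so $P_+-P_-=WJ_0W^\dagger$ for a Hermitian contraction $J_0$. Replacing $J_0$ by the Hermitian unitary $J=\operatorname{sgn}(W^\dagger i\Omega W)$, with $\operatorname{sgn}0=1$, gives

$$
p\le\operatorname{Tr}(W^\dagger i\Omega WJ)-\operatorname{Tr}\beta P_0 . \tag{B2}
$$

We now use the two-subspace decomposition [17]. Let $e_j$ be an orthonormal eigenbasis of the upper left block of $J$, with eigenvalues $t_j\in[-1,1]$, and put $s_j=\sqrt{1-t_j^2}$. Since $J^2=\mathbb 1$,

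$$
Je_j=t_je_j+s_jf_j,\qquad Jf_j=s_je_j-t_jf_j .
$$

The $f_j$ are orthonormal vectors of the second summand, and $f_j$ is absent when $s_j=0$. Complete the basis with eigenvectors of $J$, which lie in the second summand.

Evaluate Eq. (B2) in this basis. Each completing vector $f$ contributes $(Wf)^\dagger(\pm i\Omega-\beta)Wf\le0$. With $q=We_j$ and $r=Wf_j$ (or $r=0$ if $f_j$ is absent), the index $j$ contributes

$$
t_j\,q^\dagger i\Omega q+2s_j\operatorname{Re}(r^\dagger i\Omega q)-r^\dagger(\beta+it_j\Omega)r\ \le\ q^\dagger\mu(t_j)q .
$$

Here we maximized over $r$ and used that $\Omega$ commutes with $\beta$.

Now $q=X^Tg_j$ with $g_j=G^{1/2}e_j$. By Eq. (A1),

$$
q^\dagger\mu(t_j)q=g_j^\dagger[M(t_j)-Y]g_j\le g_j^\dagger(Z-Y)g_j .
$$

Summing over $j$ yields $p\le\operatorname{Tr}G(Z-Y)$, which contradicts Eq. (B1). Equation (3) then follows from the monotonicity of $S$. ∎

### C. Absence of a formula in radicals for three modes

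Consider

$$
\alpha=\begin{pmatrix}3&g\\ g&3\end{pmatrix},\qquad b_1=2,\quad b_2=3,\qquad \gamma_1=c\,\mathbb 1,\quad \gamma_2=\operatorname{diag}(1,0).
$$

At $c=g=0$, we have $\sigma+i\Omega>0$ and $\nu(0)>\nu(\pm1)$. For small $c>0$ and small $g$, the state is therefore physical and the maximum in Eq. (4) is interior.

Expanding $(\nu-h)^2=\det R$ gives

$$
\nu^2+\frac{p_1-2c^2\nu t}{4-t^2}+\frac{p_2}{9-t^2}=9-g^2=:\Theta,\qquad p_1=\tfrac{54}5c^2-c^4,\quad p_2=9+\tfrac65c^2 .
$$

Put $z=(4+t^2)/(9-t^2)$ and $x=(4-t^2)/(9-t^2)=(8-5z)/13$. At the maximum, the partial derivative of the left side with respect to $t$ vanishes, so $c^2(4+t^2)\nu_*=t(p_1+p_2x^2)$. Substituting back,

$$
\nu_*^2=\frac{(9z-4)(1+z)(p_1+p_2x^2)^2}{169\,c^4z^2},\qquad
\Theta=\nu_*^2+\frac{1+z}{13}\Big[p_2+\frac{p_1}z-\frac{2p_2x(9z-4)}{13z}\Big]. \tag{C1}
$$

For fixed $c$, $\Theta(z)$ is a rational function of degree six, with poles of order two at $0$ and four at $\infty$.

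We claim that, for small $c$, $\Theta$ is not a composition $\Theta_1\circ\Theta_2$ of rational functions of degrees at least two. There are two cases to exclude.

- If $\Theta_1$ has two poles, then $\Theta_2$ is totally ramified at $0$ and $\infty$. Its degree divides both pole orders of $\Theta$, so $\Theta$ is even in $z$.
- If $\Theta_1$ has one pole, we may take it to be a polynomial. Its degree divides both pole orders, so $\Theta=\chi^2-k^2$ for a constant $k$ and a Laurent polynomial $\chi$ with exponents from $-1$ to $2$.

As $c\to0$, the function $c^4\Theta$ tends to a nonzero multiple of

$$
(9z-4)(1+z)(8-5z)^4/z^2 .
$$

The extreme coefficients stay nonzero, so either property would pass to this limit. The limit is not even. It is not a square, since it has simple zeros. Nor is it $(\chi-k)(\chi+k)$ with $k\ne0$: those factors have three zeros each and none in common, so their product has no fourfold zero. This proves the claim.

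By Lüroth's theorem, no field lies strictly between $\mathbb C(\Theta)$ and $\mathbb C(z)$. The Galois group of the normal closure is thus a primitive permutation group of degree six. It is unsolvable, because solvable primitive groups have prime-power degree.

Finally, $\nu_*^2\notin\mathbb C(\Theta)$. Otherwise, comparing poles and leading coefficients would force $\Theta-\nu_*^2$ to be constant, whereas by Eq. (C1) it has a nonzero $z^2$ term. Hence $\nu_*^2$ generates $\mathbb C(z)$ over $\mathbb C(\Theta)$, and it lies in no radical extension of $\mathbb C(\Theta)$. Since $g=\pm\sqrt{9-\Theta}$, no expression in radicals of $g$ equals $\nu_*$ on any small interval near $g=0$. ∎

### D. Polynomial-time evaluation

*Smoothing.* Suppose $\sigma\le\sigma'\le\kappa\sigma$ with $\kappa=1+\delta$. Schur complements are monotone and homogeneous, so $\varepsilon\le\varepsilon'\le\kappa\varepsilon$ for every seed. Since $xf'(x)$ decreases, $f(\kappa x)-f(x)\le f(\kappa)\le\sqrt{2\delta}$ for $x\ge1$. Therefore

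$$
0\le S(\varepsilon')-S(\varepsilon)\le m\sqrt{2\delta}. \tag{D1}
$$

Choose $\delta=\eta^2/(32m^2)$. Replace $\sigma$ by $\kappa\sigma$, so that all $b_k\ge\kappa$. Then replace the objective by

$$
F(\omega)=S(\kappa\varepsilon),\qquad \varepsilon=X\omega X^T+Y .
$$

Each replacement raises the objective by at most $\eta/4$. By Appendix A, it remains to minimize $F$ within $\eta/4$ on

$$
\mathcal P=\{\omega\text{ pure}:\ \omega<\beta\}.
$$

The function $F$ is smooth, and $0\le F\le F_{\max}:=mf(2K)$.

We work in the original coordinates of $B$, where $T=\beta[\mathbb 1+(\Omega\beta)^{-2}]^{1/2}$. The starting point $\omega_0$ is the matrix that equals $\mathbb 1$ in the Williamson coordinates of $\beta$. It is the geometric mean of $\beta$ and $\Omega\beta^{-1}\Omega^T$, and it obeys $\omega_0\le\beta/\kappa$.

*Geodesics.* Any two pure CMs are joined by a geodesic of pure CMs,

$$
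\omega(\tau)=\omega^{1/2}e^{\tau H}\omega^{1/2},\qquad H=H^T,\quad H\Omega+\Omega H=0 .
$$

This is the weighted geometric mean of its endpoints, so $\omega(\tau)\le(1-\tau)\omega(0)+\tau\omega(1)$ for $0\le\tau\le1$ [18]. Thus $\mathcal P$ is geodesically convex. The spectrum of a pure CM is invariant under inversion, so $K^{-1}\le\omega\le K$ on $\mathcal P$. A geodesic joining two points of $\mathcal P$ in unit time therefore has Frobenius norm

$$
\|H\|_2\le2\sqrt{2n}\log K. \tag{D2}
$$

Write the symplectic eigenvalues of $\varepsilon$ as $\cosh y_j$. *For every even convex function $\psi$, the sum $\sum_j\psi(y_j)$ is convex along geodesics.* The argument is that of Ref. [7], and we recall it.

The pure CM $\Gamma$ in Eq. (A2) moves along a geodesic. So does $\Gamma'=\Pi\Gamma\Pi$, where $\Pi=\mathbb 1_A\oplus(-\mathbb 1)$. By the Gaussian Schmidt decomposition [19], the eigenvalues of $\Gamma^{-1}\Gamma'$ other than $1$ are $e^{\pm2y_j}$, each occurring twice.

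If $\Gamma'(i)\le c_i\Gamma(i)$ for $i=0,1$, monotonicity of the geometric mean gives $\Gamma'(\tau)\le c_0^{1-\tau}c_1^\tau\Gamma(\tau)$. Apply this to all antisymmetric tensor powers, with equality for the determinant. It follows that the logarithmic spectrum of $\Gamma^{-1}\Gamma'$ at time $\tau$ is majorized by the convex combination of the ordered endpoint spectra. This proves the assertion.

*Hessian comparison.* Let $L=\frac12\log\det\varepsilon=\sum_j\log\cosh y_j$ be the Rényi-2 entropy. For $\psi(y)=f(x)$ with $x=\kappa\cosh y$,

$$
\psi''(y)=x\operatorname{artanh}\frac1x-\frac{x^2-\kappa^2}{x^2-1}=\sum_{k\ge1}\Big(\frac1{2k+1}+\kappa^2-1\Big)x^{-2k}.
$$

Hence $\psi''(y)\cosh^2y$ decreases with $|y|$. Its value at $y=0$ is $\Lambda:=\kappa\operatorname{artanh}(1/\kappa)$, with $1\le\Lambda=O(\ell)$, and its limit at infinity is at least $1/3$.

Since $(\log\cosh y)''=\cosh^{-2}y$, both $\psi-\frac13\log\cosh$ and $\Lambda\log\cosh-\psi$ are even and convex. By the preceding assertion, along every geodesic,

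$$
\tfrac13L''\le F''\le\Lambda L'' . \tag{D3}
$$

*Third derivatives.* Along a geodesic, $\varepsilon=Ue^{\tau\tilde H}U^T$, where $U=(X\omega^{1/2},Y^{1/2})$ and $\tilde H=H\oplus0$. Split $\tilde H$ into blocks $H_{ij}$ according to the row space of $Ue^{\tau\tilde H/2}$ and its orthogonal complement. Differentiation gives

$$
L''=\tfrac12\operatorname{Tr}H_{12}H_{21},\qquad L'''=\tfrac12\operatorname{Tr}(H_{12}H_{22}H_{21}-H_{11}H_{12}H_{21}).
$$

Thus $|L'''|\le2\|H\|L''$.

For the barrier $\mathcal B=-\log\det(\beta-\omega)$, put $Q_k=(\beta-\omega)^{-1/2}\omega^{(k)}(\beta-\omega)^{-1/2}$, where $\omega^{(k)}$ is the $k$th derivative. Then

$$
\mathcal B''=\operatorname{Tr}(Q_1^2+Q_2),\qquad \mathcal B'''=\operatorname{Tr}(2Q_1^3+3Q_1Q_2+Q_3).
$$

Since $Q_2\ge0$ and $\pm Q_3\le\|H\|Q_2$, we obtain $|\mathcal B'''|\le(3\sqrt{\mathcal B''}+\|H\|)\mathcal B''$.

For $s>0$, define

$$
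\Phi_s=sF+\mathcal B,\qquad q=sL''+\mathcal B'',\qquad \mathcal N=q+\|H\|_2^2 .
$$

The two estimates give $|q'|\le4\sqrt{\mathcal N}\,q$, and hence $|(\mathcal N^{-1/2})'|\le2$.

Normalize $H$ by $\mathcal N(0)=1$. For $0\le\tau\le1/16$ we then have $\mathcal N\le4$, so $q(0)/2\le q(\tau)\le2q(0)$. The barrier stays finite, so the geodesic stays in $\mathcal P$. By Eq. (D3),

$$
q(0)/6\le\Phi_s''(\tau)\le2\Lambda,\qquad 0\le\tau\le1/16 . \tag{D4}
$$

*Newton step.* At the current point, $\mathcal N(0)$ is a positive definite quadratic form in $H$. One linear system therefore gives

$$
\lambda=\max\{-\Phi_s'(0):\ \mathcal N(0)=1\}
$$

and the maximizing direction. Let $\lambda_0=1/(400\sqrt n\log K)$. If $\lambda\ge\lambda_0$, we move in that direction for a time $\tau=\lambda_0/(2\Lambda)$. By Eq. (D4), this lowers $\Phi_s$ by at least $\lambda_0^2/(4\Lambda)$.

If $\lambda\le2\lambda_0$, we claim that the gap $\Phi_s-\min\Phi_s$ is at most $1$. The minimum exists, since $\mathcal P$ has compact closure and $\mathcal B$ diverges at its boundary. Follow the normalized geodesic to a minimizer, reached at time $\tau_*$. Convexity bounds the gap by $\lambda\tau_*$, which suffices if $\tau_*\le1/16$.

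Otherwise $\Phi_s'(1/16)\le0$, and Eq. (D4) gives $q(0)\le96\lambda<1/2$. Then $\|H\|_2^2>1/2$, and Eq. (D2) gives $\tau_*\le4\sqrt n\log K$. The gap is again below $1$.

*Path following.* Start at $\omega_0$ with $s=s_0:=1/F_{\max}$. The initial gap is at most $1+2n\log(\kappa/\delta)=O(n\ell)$. Take Newton steps until $\lambda\le2\lambda_0$, then double $s$ and repeat.

Suppose that $\omega$ has gap at most $1$. Let $\omega'\in\mathcal P$ be arbitrary, and let $\bar\omega$ be their geodesic midpoint. Since $\beta-\bar\omega\ge(\beta-\omega)/2$ and $F$ is geodesically convex,

$$
1\ge\Phi_s(\omega)-\Phi_s(\bar\omega)\ge\tfrac s2[F(\omega)-F(\omega')]-2n\log2 .
$$

Therefore

$$
s\,[F(\omega)-\inf F]\le5n . \tag{D5}
$$

Because $\Phi_{2s}=\Phi_s+sF$, the gap after doubling is at most $1+5n$. We stop at the end of the first stage with $s\ge20n/\eta$, when Eq. (D5) gives accuracy $\eta/4$.

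There are $O(\ell)$ stages, and their initial gaps sum to $O(n\ell)$. Each step gains $\lambda_0^2/(4\Lambda)$. The number of steps is thus $O(n^2\ell^2\log^2K)$. The output is $F(\omega)$, together with the seed $T(\beta-\omega)^{-1}T-\beta$.

*Finite precision.* Every iterate $\omega$ has gap $O(n\ell)$. Compare it with the point a fraction $s_0/s$ of the way along the geodesic to $\omega_0$. There, $sF$ exceeds $sF(\omega)$ by at most $1$, and the barrier is at most $\mathcal B(\omega_0)+2n\log(s/s_0)$. Consequently,

$$
\mathcal B(\omega)\le\mathcal B(\omega_0)+O(n\ell).
$$

Let $P$ denote a sufficiently large polynomial in the input length. The matrices $\omega$, $\beta-\omega$, $T$, $\varepsilon$ and the Newton system all have norm and inverse norm at most $2^P$. The same holds for $\kappa\varepsilon+it\Omega\ge\delta\varepsilon$, with $|t|\le1$, which enters through

$$
F=m(1-\log2)+\tfrac12\int_0^1\log\det(\kappa\varepsilon+it\Omega)\,dt .
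$$

Each step therefore uses only linear solves and elementary functions (square root, logarithm, exponential) of Hermitian matrices with such bounds. These can be computed to polynomially many bits in polynomial time.

Purity is kept exact by storing real symmetric matrices $x$ and $y>0$ with

$$
\omega=\begin{pmatrix}y^{-1}&y^{-1}x\\ xy^{-1}&y+xy^{-1}x\end{pmatrix},
$$

where positions are listed before momenta. Working with, and rounding to, polynomially many bits preserves feasibility and at least half of the guaranteed decrease. The margin between $\lambda_0$ and $2\lambda_0$ absorbs errors in the stopping test. Errors do not accumulate, since each estimate above refers only to the current point. This proves Result 4. The other terms of Eq. (2) are explicit spectral functions.

For the Gaussian EoF of a rational CM $\sigma_{AC}$, use the canonical purification [19]. Its blocks are obtained from $\sigma_{AC}$ by inversion and a matrix square root, so they too can be computed to polynomially many bits in polynomial time. We can thus find a rational matrix between its marginal $\sigma_{AB}$ and $(1+\delta)\sigma_{AB}$. Equation (D1) controls the resulting error, and Result 4 applies. ∎
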